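\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\ul}{\underline{l}}
\newcommand{\ue}{\underline{\eta}}
\newcommand{\seg}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of the change of order formulas]
{A short proof of the change of order formulas for Arthur packets of $p$-adic quasisplit $Sp(N)$ and $O(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50 (primary); 11F70 (secondary)}
\keywords{classical group, Arthur packet, Jacquet functor, row exchange}

\begin{abstract}
M{\oe}glin's parametrization of an Arthur packet depends on an order on the Jordan blocks, and Xu determined how it changes with the order. We deduce Xu's formulas, in full generality, from the basic properties of the parametrization by a single induction. No nonvanishing criterion is needed.
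\end{abstract}

\maketitle

\section{Introduction}

Fix a $p$-adic field $F$ and a quasisplit symplectic or special orthogonal group $G$ over $F$. Write $G^{\Sigma_0}$ for the full orthogonal group if $G$ is even orthogonal, and for $G$ otherwise. Consider an Arthur parameter
\[
\psi=\bigoplus_i \rho_i\otimes\nu_{a_i}\otimes\nu_{b_i}
\]
of $G$ of good parity, i.e., every summand is self-dual of the type of $\widehat G$. The summands, repeated according to multiplicity, are the {\bf Jordan blocks}, and we refer to them by their indices. Let $\Pi_\psi$ be the Arthur packet of $G^{\Sigma_0}$ attached to $\psi$ (cf.\ \cite{Ar}, \cite{X2}). Put
\[
A_i=\tfrac{a_i+b_i}{2}-1,\qquad B_i=\tfrac{|a_i-b_i|}{2},\qquad S_i=[B_i,A_i]=\{B_i,B_i+1,\dots,A_i\},\qquad n_i=|S_i|,
\]
and let $\zeta_i$ be the sign of $a_i-b_i$, chosen at will if $a_i=b_i$. We call $(\rho_i,\zeta_i)$ the {\bf type} of $i$. An {\bf admissible order} consists of a total order on $\{i:\rho_i=\rho\}$ for each $\rho$, such that $i>j$ whenever $i,j$ have the same type, $A_i>A_j$ and $B_i>B_j$.

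Take an admissible order $>$, integers $0\leqslant l_i\leqslant n_i/2$ and signs $\eta_i$ such that the signs
\begin{equation}\label{eq:eps}
\varepsilon_i=\eta_i^{\,n_i}(-1)^{[n_i/2]+l_i}
\end{equation}
have product $1$. Two pairs $(\ul,\ue)$ are {\bf equivalent} if they differ only in signs $\eta_i$ with $l_i=n_i/2$. To each equivalence class M{\oe}glin attaches a representation $\pi_>(\psi,\ul,\ue)$ of $G^{\Sigma_0}$. We recall her construction, whose notation is explained in Section~\ref{sec:conv}.

\begin{itemize}
\item[(F1)] (\cite{M1}, \cite[\S4]{M3}; \cite[\S\S6--7]{X2}.) Suppose that $\psi$ has {\bf discrete diagonal restriction} and that $>$ is its natural order. This means that $A_i<B_j$ whenever $\rho_i=\rho_j$ and $i<j$. If all $n_i=1$, then $\pi_>(\psi,0,\ue)$ is obtained by generalized Aubert involutions from the discrete series with Jordan blocks $(\rho_i,2B_i+1)$ and signs $\eta_i$, and it has the same cuspidal support. In general, the following rules hold for every block $i$.

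If $l_i=0$, the representation is unchanged when $i$ is replaced by the blocks of the same type with segments $\{C\}$ and signs $(-1)^{C-B_i}\eta_i$, for $C\in S_i$.

If $l_i>0$, it is the unique irreducible subrepresentation of
\[
\Delta_i\rtimes\pi_>(\psi^i,\ul^i,\ue),\qquad \Delta_i:=\seg{\zeta_iB_i,\dots,-\zeta_iA_i},
\]
where $\psi^i$ and $\ul^i$ arise by replacing $S_i$ with $[B_i+1,A_i-1]$ and $l_i$ with $l_i-1$.

\item[(F2)] (\cite[\S2.8]{M4}; \cite[Proposition 8.5]{X2}.) For arbitrary $\psi$, translate each $S_i$ by an integer $T_i\geqslant0$ so as to get a parameter $\psi_\gg$ as in (F1). Let $X_i$ be the matrix with columns $\zeta_i(S_i+T_i),\dots,\zeta_i(S_i+1)$, the absolute values increasing down each column. Then $\pi_>(\psi,\ul,\ue)$ is the result of applying the functors $\Jac_{X_i}$ to $\pi_>(\psi_\gg,\ul,\ue)$, starting with the least $i$. It is irreducible or zero, and independent of $\psi_\gg$. If it is nonzero, then
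\begin{equation}\label{eq:dom}
\pi_>(\psi_\gg,\ul,\ue)\hookrightarrow\big(\times_i\seg{X_i}\big)\rtimes\pi_>(\psi,\ul,\ue),
\end{equation}
with $i$ increasing from left to right.

\item[(F3)] (\cite{M5}; \cite[\S8]{X2}.) For every admissible order, the nonzero $\pi_>(\psi,\ul,\ue)$ are pairwise distinct, and they make up the multiplicity free packet $\Pi_\psi$.
\end{itemize}

The packet does not depend on the order, but the labels of its members do.

\begin{question}
How does $(\ul,\ue)$ change when two neighbouring blocks are exchanged?
\end{question}

Let $>$ and $>'$ be admissible orders which differ by exchanging two neighbours, called $1$ and $2$, with $\rho_1=\rho_2$. If $\zeta_1=\zeta_2$, admissibility forces one of the two segments to contain the other, and we always choose the names so that $S_1\subseteq S_2$. The answer is the main theorem of \cite{X3}.

\begin{theorem}[{Xu, \cite[Theorem 1.3]{X3}}]\label{thm:Xu}
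Assume that block $2$ is the greater one for $>$, and that $\pi_>(\psi,\ul,\ue)=\pi_{>'}(\psi,\ul',\ue')\neq0$. After replacing $(\ul',\ue')$ by an equivalent pair, we have $\ul'=\ul$ and $\ue'=\ue$ away from $1$ and $2$, we have $l_1'=l_1$, and the following holds.
\begin{enumerate}
\item If $\zeta_1=\zeta_2$, then $\eta_1'=(-1)^{n_2-1}\eta_1$. Moreover, with $s=(-1)^{n_1-1}\eta_1\eta_2$ and $s'=(-1)^{n_2-1}\eta_1'\eta_2'$, one of three cases occurs:
\begin{enumerate}
\item $(s,s')=(-1,+1)$ and $l_2-l_2'=n_1-2l_1$;
\item $(s,s')=(+1,-1)$ and $l_2'-l_2=n_1-2l_1$;
\item $(s,s')=(+1,+1)$ and $(l_2-l_1)+(l_2'-l_1')=n_2-n_1$.
\end{enumerate}
\item If $\zeta_1\neq\zeta_2$, then $l_2'=l_2$, $\eta_1'=(-1)^{n_2}\eta_1$ and $\eta_2'=(-1)^{n_1}\eta_2$.
\end{enumerate}
\end{theorem}

We will work with the coordinates
\begin{equation}\label{eq:d}
d_i=(-1)^{N_i}\eta_i\,(n_i-2l_i),\qquad N_i=\sum_{j<i,\ \rho_j=\rho_i}n_j.
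\end{equation}
The vector $d=(d_i)$ determines the class of $(\ul,\ue)$, and $d_i\in\{-n_i,-n_i+2,\dots,n_i\}$. We write $\pi_>(\psi,d)$ for the representation, and set $\pi_>(\psi,d)=0$ for an integer vector $d$ not of the form \eqref{eq:d}. Define an involution $R$ on vectors as follows. It is the identity if $\zeta_1\neq\zeta_2$. If $\zeta_1=\zeta_2$, then
\[
(Rd)_1=-d_1,\qquad (Rd)_2=d_2+2d_1,\qquad (Rd)_i=d_i\quad(i\neq1,2).
\]

\begin{theorem}\label{thm:main}
We have $\pi_>(\psi,d)=\pi_{>'}(\psi,Rd)$ for all $d$. If this representation is nonzero and $\zeta_1=\zeta_2$, then
\begin{equation}\label{eq:ineq}
|d_1+d_2|\leqslant n_2-n_1.
\end{equation}
\end{theorem}

This contains Theorem~\ref{thm:Xu}, as well as the versions \cite[Theorems 6.1 and 6.3]{X3} which allow zero representations (see \S\ref{sec:translate}). The formulas are the key input to Xu's procedure for deciding nonvanishing \cite[\S\S7--8]{X3}, which we do not revisit. They are quoted in later work such as \cite{At} and \cite{HLL}, often under the name ``row exchange''. We know of no earlier proof in this generality other than Xu's.

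That proof treats $\zeta_1=\zeta_2$ and $\zeta_1\neq\zeta_2$ separately. It rests on a nonvanishing criterion for two blocks \cite[Proposition 5.2 and Appendix A]{X3}, on a count of packets \cite[Lemma 6.2]{X3}, and on an irreducibility theorem \cite[Proposition 4.6]{X3}, which is used to rearrange long products of generalized segments. We need none of these, for two reasons. First, we never have to compute a difficult Jacquet module exactly. Since the packet is independent of the order, a lower bound for one order and an upper bound for the other are enough. Secondly, the embedding in (F1) descends to overlapping blocks simply because Jacquet functors are exact (Lemma~\ref{lem:shrink}).

We keep several ideas from \cite[\S6.1]{X3}: moving blocks apart, splitting blocks with $l_i=0$, comparing Arthur's characters and cuspidal supports, and removing two segments at once when $B_1=B_2$. The method of following an embedding through Jacquet modules is M{\oe}glin's (see for instance \cite{M2}). The coordinates \eqref{eq:d} are not new either. They correspond to the signatures which occur for $U(p,q)$, and Huang \cite{Hu} has compared the change of order there with Xu's formulas. A similar coordinate is used in \cite{AM}.

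\section{Conventions}\label{sec:conv}

The rank of $G$ varies with $\psi$, within a fixed Witt tower. We list the different $\rho$ in a fixed sequence, so that an order becomes a total order on all blocks. When segments are translated or shrunk, blocks keep their names, types and places in the order. A block whose segment becomes empty is discarded, and we assign it $n_i=d_i=0$. Note that passing from $(\psi,\ul,\ue)$ to $(\psi^i,\ul^i,\ue)$ does not change $d$. Two segments are {\bf nested} if one contains the other.

A {\bf match} for $\psi$ is a pair $(d,d')$ with $\pi_>(\psi,d)=\pi_{>'}(\psi,d')\neq0$. By (F3), each member of $\Pi_\psi$ gives exactly one match.

For a progression $x,\dots,y$ of step $\pm1$, we denote by $\seg{x,\dots,y}$ the unique irreducible subrepresentation of $\rho|\cdot|^x\times\dots\times\rho|\cdot|^y$. The relevant $\rho$ will be clear from the context. For a matrix $X$ as in (F2), $\seg X$ is the unique irreducible subrepresentation of the product of its columns, taken from left to right.

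The functor $\Jac_x$ extracts the coefficient of $\rho|\cdot|^x$ from the normalized Jacquet module along the parabolic subgroup with Levi factor $GL(d_\rho)\times G_-^{\Sigma_0}$. We put $\Jac_{x_1,\dots,x_r}=\Jac_{x_r}\circ\dots\circ\Jac_{x_1}$ and call $x_1,\dots,x_r$ its {\bf letters}. The letters of $\Jac_X$ are the entries of $X$, read column by column. Equalities and inequalities between representations are meant in the Grothendieck group, whereas $\hookrightarrow$ and $\cong$ refer to the representations themselves.

\section{Jacquet modules}

We will use that $\Jac_x$ can be realized as an exact functor on representations of finite length. Indeed, take the direct summand of the Jacquet module on which $GL(d_\rho)$ has cuspidal support $\rho|\cdot|^x$, and apply $\operatorname{Hom}_{GL^1}(\rho^1,-)$. Here $GL^1$ is the kernel of $|\det|$, and $\rho^1$ is an irreducible summand of $\rho|_{GL^1}$, which is projective and occurs once. The following facts are standard (cf.\ \cite{BZ}, \cite[\S5]{X1}).

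\begin{itemize}
\item[(J1)] $\Jac_x$ and $\Jac_y$ commute on the Grothendieck group if they belong to different $\rho$ or if $|x-y|\neq1$. In particular, $X$ may also be read row by row in $\Jac_X$.

\item[(J2)] (Frobenius reciprocity.) If $\pi,\sigma$ are irreducible and $\pi\hookrightarrow\rho|\cdot|^{x_1}\times\dots\times\rho|\cdot|^{x_r}\rtimes\sigma$, then $\sigma\leqslant\Jac_{x_1,\dots,x_r}\pi$. The same holds if $\rho$ varies from letter to letter.

\item[(J3)] (Geometric lemma.) Let $\Delta=\seg{u,\dots,v}$. Then $\Jac_x(\Delta\rtimes\sigma)$ has a filtration with the following pieces: $\Delta\rtimes\Jac_x\sigma$; if $x=u$, the representation ${}^-\Delta\rtimes\sigma$; and if $x=-v$, the representation $\Delta^-\rtimes\sigma$. Here ${}^-\Delta$ and $\Delta^-$ are $\Delta$ without its first and its last entry, respectively. If $\Jac_x$ and $\Delta$ belong to different $\rho$, only the first piece occurs.
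\end{itemize}
We say that the letter $x$ {\bf goes to} $\sigma$ in the first piece, and to $\Delta$ in the other two.

The only irreducibility result we need concerns general linear groups. It is a special case of \cite[Lemme I.6.3]{MW}; see also \cite[Theorem 1.1]{T}.

\begin{itemize}
\item[(J4)] Let $Z$ be the single column $\zeta_i(S_i+1)$ and let $X_j$ be as in (F2). Suppose that $i,j$ have different types, or that $B_j>A_i+1$, or that $S_i,S_j$ are nested. Then $\seg Z\times\seg{X_j}$ is irreducible, hence isomorphic to $\seg{X_j}\times\seg Z$.
\end{itemize}

The next lemma is a form of the vanishing property of M{\oe}glin \cite{M4}. We prove it by the argument of \cite[Proposition 8.3]{X2}.

\begin{lemma}\label{lem:van}
If $\sigma\in\Pi_\psi$ and $\Jac_{x_1,\dots,x_r}\sigma\neq0$ with $r\geqslant1$, then some block $j$ with $\rho_j=\rho$ satisfies $\zeta_jB_j\in\{x_1,\dots,x_r\}$ and $A_j\geqslant|x_r|$.
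\end{lemma}

\begin{proof}
Write $\psi=\psi_I\oplus\psi_{II}$ according to the parity of $b_j$. By Arthur's character relation at $s=s_\psi$ \cite[Theorem 2.2.1]{Ar}, the sum of the characters in the packet of $G$, with no signs, is the transfer of the product of two stable characters. These are determined by the twisted characters of the representations of general linear groups attached to $\psi_I$ and $\psi_{II}$. (For symplectic $G$, one factor is twisted by a quadratic character, and $\rho$ along with it.) Jacquet modules commute with ordinary and twisted endoscopic transfer \cite[\S6]{X1}. So $x_1,\dots,x_r$ can be divided into two subsequences whose Jacquet functors are nonzero on these two representations.

Each of the two is a product of Speh representations, one for each block. By the geometric lemma, $x_r$ therefore lies in a subsequence whose Jacquet functor is nonzero on the Speh representation of a single block $j$. Such a subsequence starts with $(a_j-b_j)/2=\zeta_jB_j$, and its terms lie in $[-A_j,A_j]$.
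\end{proof}

\begin{lemma}\label{lem:D}
Let $0\leqslant B<A'\leqslant A$, $\Delta=\seg{\zeta B,\dots,-\zeta A'}$, $D=\Jac_{\zeta B,\dots,-\zeta A}$ and $\sigma\in\Pi_\psi$. Let $J$ be the set of blocks $j$ of $\psi$ such that $\rho_j=\rho$, $A_j\geqslant A$, and $\zeta_jB_j$ is a letter of $D$.
\begin{enumerate}
\item If $A'=A$ and $J=\emptyset$, then $D\sigma=0$ and $D(\Delta\rtimes\sigma)=\sigma$.
\item If $A'<A$ and $\zeta_jB_j=\zeta B$ for all $j\in J$, then $D(\Delta\rtimes\sigma)=\Delta\rtimes D\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\zeta A'$ is not a letter of $D$, the segment $\Delta$ can only lose entries from its beginning. So in each piece given by (J3), an initial string of letters goes to $\Delta$ and the remaining tail goes to $\sigma$. In (1), Lemma~\ref{lem:van} shows that every nonempty tail kills $\sigma$. In (2) the tail is never empty, and by Lemma~\ref{lem:van} it kills $\sigma$ unless it contains $\zeta B$.
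\end{proof}

\section{Two invariants}

Arthur's character determines a match modulo $4$, and the cuspidal support determines the sum of its coordinates. We first recall the known descriptions of these invariants.

By \cite[Theorem 8.9]{X2}, the character which Arthur attaches to a nonzero $\pi_>(\psi,\ul,\ue)$ has the value
\begin{equation}\label{eq:char}
\varepsilon_i\prod_{j\neq i,\ \rho_j=\rho_i}c_{ij}
\end{equation}
at the block $i$. The product is the character $\varepsilon^{M/W}_\psi$ of \cite{X2}, written pair by pair. The sign $c_{ij}=c_{ji}$ equals $-1$ exactly when, possibly after interchanging $i$ and $j$, one row of the following table applies.
\[
\begin{array}{c|c|c|c|l}
&(a_i,b_i)&(a_j,b_j)&(\zeta_i,\zeta_j)&\text{condition}\\ \hline
1&\text{odd, odd}&\text{odd, odd}&\text{any}&\text{the greater block has }\zeta=-1\\
2&\text{even, even}&\text{odd, odd}&(-,-)&i>j\text{ and }a_i>a_j\\
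3&\text{even, even}&\text{odd, odd}&(-,+)&a_i>a_j\\
4&\text{even, even}&\text{odd, odd}&(+,+)&b_i>b_j\text{ and }(i>j\Leftrightarrow a_i<a_j)\\
5&\text{odd, even}&\text{even, odd}&(-,-)&i>j\text{ and }a_i<a_j\\
6&\text{odd, even}&\text{even, odd}&(-,+)&i>j\Leftrightarrow a_i<a_j\\
7&\text{odd, even}&\text{even, odd}&(+,+)&b_i>b_j\text{ and }(i>j\Leftrightarrow a_i<a_j)
\end{array}
\]

The {\bf partial cuspidal support} of an irreducible representation of $G^{\Sigma_0}$ is the factor of its cuspidal support that lives on a classical group. For a discrete series it is found as follows (\cite{MT}, \cite{X1}; see also \cite[\S1]{X2}). For each $\rho$, list the signs of the Jordan blocks in increasing order. Delete pairs of equal neighbours until the list alternates. If the $B_i$ are not integers and the list now starts with $+1$, delete this entry too. The resulting lists are the signs of the supercuspidal representation sought, and they are determined by it.

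\begin{proposition}\label{prop:inv}
Let $(d,d')$ be a match and $\rho=\rho_1$. Then
\begin{enumerate}
\item $d_i'\equiv(Rd)_i \pmod 4$ for all $i\neq2$;
\item $\sum_{\rho_i=\rho}d_i'=\sum_{\rho_i=\rho}d_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{eq:eps} and \eqref{eq:d},
\[
\varepsilon_i=(-1)^{[n_i/2]+N_in_i+(n_i-d_i)/2}.
\]
The value \eqref{eq:char} is the same for both orders. For $i\neq1,2$, neither $N_i$ nor any $c_{ij}$ changes, so $d_i'\equiv d_i\pmod 4$. For $i=1$ we get
\[
(-1)^{(d_1-d_1')/2}=(-1)^{n_1n_2}\kappa,
\]
where $\kappa$ is the ratio of the two values of $c_{12}$.

To read off $\kappa$, note that $n_i=b_i$ if $\zeta_i=+1$ and $n_i=a_i$ if $\zeta_i=-1$. Let $\zeta_1\neq\zeta_2$. Then the order matters in rows 1 and 6, that is, exactly when $n_1$ and $n_2$ are odd. Thus $\kappa=(-1)^{n_1n_2}$ and $d_1'\equiv d_1\pmod4$. Let $\zeta_1=\zeta_2$. Then the order can only matter in rows 2, 4, 5 and 7, and it does so exactly when the smaller length $n_1$ is odd and the larger length $n_2$ is even. Thus $\kappa=(-1)^{n_1(n_2-1)}$ and $d_1'\equiv d_1+2n_1\equiv-d_1\pmod 4$.

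(2) By \eqref{eq:dom} and (F1), $\pi_>(\psi,d)$ has the partial cuspidal support of a discrete series, to whose list of signs the block $i$ contributes $n_i-2l_i$ alternating signs starting with $\eta_i$. If $e_1,e_2,\dots$ is the list for $\rho$, then
\[
t:=\sum_k(-1)^{k-1}e_k=\sum_{\rho_i=\rho}d_i.
\]
Deleting equal neighbours preserves $t$. It leads to the alternating list of length $|t|$ which starts with the sign of $t$. So the partial cuspidal support determines $t$ if the $B_i$ are integers. Otherwise it determines $\{t,1-t\}$, and this suffices because $t\equiv\sum_{\rho_i=\rho}n_i\pmod2$.
\end{proof}

\section{Three operations}

In this section one admissible order is fixed, and we omit it from the notation.

\subsection{Split}

Suppose $l_i=0$, so that $d_i=\delta n_i$ for a sign $\delta$. Cut $S_i$ into a lower and an upper segment, of lengths $n'$ and $n''$. Replace $i$ by the two corresponding blocks, in this order, and give them the coordinates $\delta n'$ and $\delta n''$. Call the result $(\tilde\psi,\tilde d)$.

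\begin{lemma}\label{lem:split}
If the order is admissible for $\tilde\psi$, then $\pi(\psi,d)=\pi(\tilde\psi,\tilde d)$.
\end{lemma}

\begin{proof}
For $\psi_\gg$ this follows from (F1). Reading $X_i$ by rows, we see that $\Jac_{X_i}$ is the functor of the lower piece followed by that of the upper piece.
\end{proof}

\subsection{Shrink}

\begin{lemma}\label{lem:shrink}
Let $l_i>0$. Suppose that the blocks $j$ of the same type as $i$ satisfy $B_j\leqslant B_i$ for $j<i$, and $A_j\geqslant A_i$ for $j>i$. Then the order is admissible for $\psi^i$, and
\begin{equation}\label{eq:shrink}
\pi(\psi,d)\hookrightarrow\Delta_i\rtimes\pi(\psi^i,d).
\end{equation}
\end{lemma}

\begin{proof}
Admissibility is immediate from the hypothesis. By (F1), \eqref{eq:shrink} holds for $\psi_\gg$. We descend from $\psi_\gg$ to $\psi$ as in (F2), one column at a time. A step lowers the segment of one block $j$ from $[b,a]$ to $[b-1,a-1]$ by applying $E=\Jac_{\zeta_jb,\dots,\zeta_ja}$. At that moment $b>B_j$ and $a>A_j$, the blocks below $j$ have reached their final segments, and the blocks above $j$ with the same $\rho$ start beyond $a$.

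Let $\Delta\rtimes\sigma$ and $\Delta'\rtimes\sigma'$ be the right sides of \eqref{eq:shrink} for the parameters before and after the step. As $E$ is exact, it suffices to show that $E(\Delta\rtimes\sigma)\cong\Delta'\rtimes\sigma'$. We check that all other pieces of the filtration (J3) vanish. Put $\zeta=\zeta_i$.

\emph{Case 1: $j<i$, or $j$ and $i$ have different types.} No letter of $E$ equals the first entry of $\Delta$ or the negative of its last entry. So all letters go to $\sigma$.

\emph{Case 2: $j=i$.} Here $\Delta=\seg{\zeta b,\dots,-\zeta a}$. No other block of this type starts in $[b,a]$, because the lower ones start at or below $B_i$. In the parameter of $\sigma$, the block $i$ starts at $b+1$, if it is present. Hence $\Jac_{\zeta b}\sigma=0$ by Lemma~\ref{lem:van}, and the first letter goes to $\Delta$. The letters $\zeta(b+1),\dots,\zeta(a-1)$ can then only go to $\sigma$, and they turn it into $\sigma'$. Now the block $i$ starts at $b$, if it is present, so $\Jac_{\zeta a}\sigma'=0$. The last letter therefore goes to $\Delta$, leaving $\Delta'\rtimes\sigma'$.

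\emph{Case 3: $j>i$, of the same type.} Here $\Delta=\Delta_i$. Consider a nonzero piece in which some letter goes to $\Delta$, and let $\zeta x$ be the last such letter. Then $b\leqslant x\leqslant A_i\leqslant A_j<a$. The letters $\zeta(x+1),\dots,\zeta a$ go to $\sigma$, and by (J1) they commute with those which went to $\sigma$ earlier. So $\Jac_{\zeta(x+1),\dots,\zeta a}\sigma\neq0$. By Lemma~\ref{lem:van}, the parameter of $\sigma$ has a block of this type whose segment $[b^*,a^*]$ satisfies $b<b^*\leqslant a\leqslant a^*$. This block is neither $j$ nor above $j$. So it is a block of $\psi^i$ below $j$, with $b^*>B_j$ and $a^*>A_j$. This contradicts admissibility. Hence all letters go to $\sigma$.
\end{proof}

\subsection{Raise}

To {\bf raise} a block $i$ is to replace $S_i$ by $S_i+1$. An {\bf obstacle} for $i$ is a block $j>i$ of the same type with $B_j\leqslant A_i+1$. Put $E_i=\Jac_{\zeta_i(B_i+1),\dots,\zeta_i(A_i+1)}$.

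\begin{lemma}\label{lem:raise}
In each of the following cases, assume that the order is admissible for $\psi^+$.
\begin{enumerate}
\item If $\psi^+$ is obtained by raising $i$, and $i$ has no obstacle, then $E_i\,\pi(\psi^+,d)=\pi(\psi,d)$.
\item If $\psi^+$ is obtained by raising $i$, and $S_i,S_j$ are nested for every obstacle $j$, then $E_i\,\pi(\psi^+,d)\geqslant\pi(\psi,d)$.
\item If $i$ has a single obstacle $k$, with $S_k=S_i$, and $\psi^+$ is obtained by raising both, then $E_i^2\,\pi(\psi^+,d)\geqslant\pi(\psi,d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the same $\psi_\gg$ for $\psi$ and $\psi^+$, with matrices $X_j$ and $X_j^+$. For a raised block, $X_j$ is $X_j^+$ followed by the column $Z=\zeta_i(S_i+1)$. For the other blocks, $X_j=X_j^+$.

In (1), $E_i=\Jac_Z$ commutes with $\Jac_{X_j}$ for all $j>i$ by (J1), which gives the claim.

In (2) we may assume $\pi(\psi,d)\neq0$. Insert $\seg{X_i}\hookrightarrow\seg{X_i^+}\times\seg Z$ into \eqref{eq:dom}, and move $\seg Z$ to the right by (J4). This gives
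\[
\pi(\psi_\gg,d)\hookrightarrow\big(\times_j\seg{X_j^+}\big)\times\seg Z\rtimes\pi(\psi,d),
\]
and we conclude by (J2). In (3), do the same first for $i$ and then for $k$, which has no obstacle.
\end{proof}

\section{Change of order formulas}

By (F3), Theorem~\ref{thm:main} amounts to the following assertion.
\begin{equation}\label{eq:claim}
\text{Every match $(d,d')$ satisfies $d'=Rd$, and also \eqref{eq:ineq} if $\zeta_1=\zeta_2$.}
\end{equation}
The two orders play symmetric roles, since $R$ is an involution preserving $d_1+d_2$.

\subsection{Reduction}

We say that $\psi$ is {\bf spread} if
\begin{itemize}
\item $A_i<B_j$ whenever $\rho_i=\rho_j$, $i<j$ and $\{i,j\}\neq\{1,2\}$;
\item $S_1\cap S_2=\emptyset$ if $\zeta_1\neq\zeta_2$, and $B_1=B_2$ if $\zeta_1=\zeta_2$.
\end{itemize}

\begin{proposition}\label{prop:spread}
Every match for $\psi$ is a match for a spread parameter obtained from $\psi$ by translating segments.
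\end{proposition}

\begin{proof}
Choose a spread parameter obtained by translating the segments upwards. We move the blocks to their new places one unit at a time, beginning with the greatest block and treating $1$ and $2$ together. If $\zeta_1=\zeta_2$ and $n_1<n_2$, we first raise $2$ until $B_2=B_1$, and then raise $1$ and $2$ alternately, so that $S_1\subset S_2$ throughout. If $\zeta_1=\zeta_2$ and $n_1=n_2$, we raise the two simultaneously. Both orders stay admissible. The only possible obstacle is one of the blocks $1,2$ while the other is moving.

Consider a step $\psi\to\psi^+$ which raises a single block $i$. For one of the orders, say $>'$, there is no obstacle, and Lemma~\ref{lem:raise}(2) applies to the other. Thus $\pi_>(\psi^+,d)\neq0$, and there is a match $(d,e)$ for $\psi^+$. Now
\[
0\neq\pi_{>'}(\psi,d')=\pi_>(\psi,d)\leqslant E_i\,\pi_>(\psi^+,d)=E_i\,\pi_{>'}(\psi^+,e)=\pi_{>'}(\psi,e).
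\]
The last term is irreducible, so $e=d'$ by (F3).

In a simultaneous step, the blocks $1$ and $2$ differ only in name. Hence $(d,d')$ is a match if and only if $\pi_>(\psi,d)\neq0$ and $d'$ is $d$ with $d_1,d_2$ interchanged. This condition persists by Lemma~\ref{lem:raise}(3).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We prove \eqref{eq:claim} by induction on $\sum n_i^2$, for all parameters and all exchanges at once. This sum drops when a block is split or shrunk. By Proposition~\ref{prop:spread} we may assume that $\psi$ is spread. Let $\pi$ be the representation of the match, and let $l_i$ and $l_i'$ correspond to $d_i$ and $d_i'$.

If shrinking makes block $1$ disappear, then the two orders coincide, and \eqref{eq:claim} holds trivially for the shrunk parameter, with $n_1=d_1=0$. We also note:
\begin{equation}\label{eq:auto}
\text{if $\zeta_1=\zeta_2$, $l_1=0$ and $d'=Rd$, then \eqref{eq:ineq} holds.}
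\end{equation}
Indeed, $d_2$ and $d_2'$ lie in $[-n_2,n_2]$ at distance $2n_1$, and $d_1+d_2$ is their midpoint.

\medskip
{\bf Step One:} \emph{$n_i=1$ for all $i\neq2$.} For these $i$ we have $d_i,d_i'\in\{\pm1\}$, so Proposition~\ref{prop:inv}(1) gives $d_i'=(Rd)_i$. Proposition~\ref{prop:inv}(2) then gives $d_2'=(Rd)_2$, and \eqref{eq:auto} applies.

\medskip
From now on we fix a block $i\neq2$ with $n_i\geqslant2$.

\medskip
{\bf Step Two:} \emph{$l_i=0$ or $l_i'=0$.} By symmetry let $l_i=0$, and split $i$ into two pieces by Lemma~\ref{lem:split}. If $i\neq1$, exchange $1$ and $2$. If $i=1$, exchange $2$ with the two pieces in turn. All the orders involved are admissible because $\psi$ is spread, and each exchange is covered by the induction hypothesis. The coordinates of the two pieces are either both kept or both negated, so the pieces can be joined again. We obtain $\pi=\pi_{>'}(\psi,Rd)$, that is, $d'=Rd$. The inequality \eqref{eq:ineq} comes from the induction hypothesis if $i\neq1$, and from \eqref{eq:auto} if $i=1$.

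\medskip
From now on $l_i>0$ and $l_i'>0$. For any block $j$, put $D_j=\Jac_{\zeta_jB_j,\dots,-\zeta_jA_j}$.

\medskip
{\bf Step Three:} \emph{$i\neq1$ or $\zeta_1\neq\zeta_2$.} Then $S_i$ is disjoint from all other segments for $\rho_i$. Lemma~\ref{lem:shrink} applies to both orders, and gives
\[
\pi\hookrightarrow\Delta_i\rtimes\pi_>(\psi^i,d),\qquad \pi\hookrightarrow\Delta_i\rtimes\pi_{>'}(\psi^i,d').
\]
A block $j$ of $\psi^i$ with $\rho_j=\rho_i$ and $A_j\geqslant A_i$ has $B_j>A_i$. So (J2) and Lemma~\ref{lem:D}(1) yield
\[
0\neq\pi_>(\psi^i,d)\leqslant D_i\pi\leqslant\pi_{>'}(\psi^i,d').
\]
Hence $(d,d')$ is a match for $\psi^i$, and we conclude by induction.

\medskip
We are left with $i=1$, $\zeta_1=\zeta_2=:\zeta$ and $B_1=B_2=:B$. By symmetry, assume that block $2$ is the greater one for $>$.

\medskip
{\bf Step Four:} \emph{$A_1=A_2$.} The two blocks differ only in name, so $d'$ is $d$ with $d_1,d_2$ interchanged. Both assertions of \eqref{eq:claim} then say that $d_1+d_2=0$. Proposition~\ref{prop:inv}(1) shows that $4$ divides $d_1+d_2$. On the other hand, $\pi_>(\psi^1,d)\neq0$ by Lemma~\ref{lem:shrink}, so $|d_1+d_2|\leqslant2$ by \eqref{eq:ineq} for $\psi^1$. Hence $d_1+d_2=0$.

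\medskip
{\bf Step Five:} \emph{$A_1<A_2$.} First, $l_2>0$. Otherwise we could split $S_2$ into $S_1$ and $[A_1+1,A_2]$, which keeps $>$ admissible. By induction, \eqref{eq:ineq} would hold for block $1$ and its equal neighbour. This would give $|d_1|=n_1$, contrary to $l_1>0$.

Let $\psi^{12}$ be obtained by shrinking both blocks, and put
\[
\tau=\pi_>(\psi^{12},d),\qquad \tau'=\pi_{>'}(\psi^{12},d').
\]
By our convention, $\tau'=0$ if $l_2'=0$. We claim that
\begin{equation}\label{eq:squeeze}
0\neq\tau\leqslant D_1D_2\,\pi\leqslant\tau'.
\end{equation}
This makes $(d,d')$ a match for $\psi^{12}$. As $n_2-n_1$ is unchanged, it completes the induction.

\emph{Lower bound.} For the order $>$, apply Lemma~\ref{lem:shrink} first to block $2$ and then to block $1$. This is allowed because $B_1\leqslant B_2$ and $A_2-1\geqslant A_1$. We get $\pi\hookrightarrow\Delta_2\times\Delta_1\rtimes\tau$. So $\tau\neq0$, and $\tau\leqslant D_1D_2\pi$ by (J2).

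\emph{Upper bound.} For the order $>'$, Lemma~\ref{lem:shrink} applies to block $1$ because $B_2\leqslant B_1$. Thus
\[
\pi\hookrightarrow\Delta_1\rtimes\sigma,\qquad\sigma:=\pi_{>'}(\psi^1,d').
\]
We first show that $D_2\sigma\leqslant\tau'$. In $\psi^1$, translate block $1$ and all greater blocks by one large integer. This gives a parameter $\phi$ with discrete diagonal restriction and natural order $>'$, so $\sigma=\mathcal J\,\pi_{>'}(\phi,d')$ for the functor $\mathcal J$ of (F2). The letters of $\mathcal J$ for $\rho_1$ are $\zeta x$ with $x\geqslant B+2$, or $\pm x$ with $x\geqslant A_2+2$. Hence $\mathcal J$ commutes with $D_2$ by (J1).

If $l_2'>0$, then $D_2\,\pi_{>'}(\phi,d')\leqslant\pi_{>'}(\phi^2,d')$ by (F1) and Lemma~\ref{lem:D}(1). Applying $\mathcal J$ gives $D_2\sigma\leqslant\tau'$. If $l_2'=0$, split block $2$ of $\phi$ into blocks of length one. Then Lemma~\ref{lem:D}(1) gives $D_2\,\pi_{>'}(\phi,d')=0$, and so $D_2\sigma=0$.

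Finally, apart from $1$ and $2$, every block $j$ with $\rho_j=\rho_1$ and $A_j\geqslant A_1$ has $B_j>A_2$. The shrunk block $1$ ends below $A_1$. Block $2$ starts at $B$ in $\psi^1$ and at $B+1$ in $\psi^{12}$. So parts (2) and (1) of Lemma~\ref{lem:D} apply in turn, and
\[
D_1D_2\,\pi\leqslant D_1D_2(\Delta_1\rtimes\sigma)=D_1(\Delta_1\rtimes D_2\sigma)\leqslant D_1(\Delta_1\rtimes\tau')=\tau'.
\]
This proves \eqref{eq:squeeze} and Theorem~\ref{thm:main}. \qed

\subsection{Proof of Theorem~\ref{thm:Xu}}\label{sec:translate}

We rewrite $d'=Rd$ using \eqref{eq:d}. For $i\neq1,2$ the number $N_i$ is the same for both orders, so the data agree there up to equivalence. Put $m_i=n_i-2l_i$ and $m_i'=n_i-2l_i'$, and let $N$ be the value of $N_1$ for the order $>$. Up to the common factor $(-1)^N$,
\[
d_1=\eta_1m_1,\qquad d_2=(-1)^{n_1}\eta_2m_2,\qquad d_1'=(-1)^{n_2}\eta_1'm_1',\qquad d_2'=\eta_2'm_2'.
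\]
Recall that $\eta_i'$ may be chosen freely when $m_i'=0$. If $\zeta_1\neq\zeta_2$, then $d'=d$ is statement (2).

Let $\zeta_1=\zeta_2$. The relation $d_1'=-d_1$ says that $l_1'=l_1$ and $\eta_1'=(-1)^{n_2-1}\eta_1$. Then $d_2=-s\eta_1m_2$ and $d_2'=s'\eta_1m_2'$, so that $d_2'=d_2+2d_1$ becomes
\[
s\,m_2+s'\,m_2'=2m_1.
\]
For $(s,s')=(-1,+1)$, $(+1,-1)$ and $(+1,+1)$, this is (a), (b) and (c) respectively. For $(s,s')=(-1,-1)$ it forces $m_1=m_2=m_2'=0$, and replacing $\eta_2'$ by $-\eta_2'$ puts us in case (a). \qed

\begin{remark}
The computation can be read backwards. So the transformations $S^+$ and $U$ of \cite[\S6]{X3} are both given by $R$, and Theorem~\ref{thm:main} yields Theorems 6.1 and 6.3 there. For a parameter not of good parity, M{\oe}glin's representations are induced from those of the good parity part, with a general linear factor independent of the order. Hence the formulas hold for such parameters too.
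\end{remark}

\begin{remark}
In the notation of Theorem~\ref{thm:Xu}, the inequality \eqref{eq:ineq} reads
\[
0\leqslant l_2-l_1\leqslant n_2-n_1\quad\text{if }s=+1,\qquad\qquad l_1+l_2\geqslant n_1\quad\text{if }s=-1.
\]
Together with its counterpart for $>'$, this recovers the necessary conditions for nonvanishing of \cite[Lemmas 5.6 and 5.7]{X3}. For equal blocks it is the necessity in M{\oe}glin's criterion \cite[Lemma 3.4]{M2}.
\end{remark}

\begin{thebibliography}{HLL}

\bibitem[Ar]{Ar} J. Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, Amer. Math. Soc. Colloq. Publ. 61, 2013.

\bibitem[At]{At} H. Atobe, \emph{Construction of local $A$-packets}, J. Reine Angew. Math. 790 (2022), 1--51.

\bibitem[AM]{AM} H. Atobe and A. M\'inguez, \emph{Unitary dual of $p$-adic split $SO_{2n+1}$ and $Sp_{2n}$: the good parity case (and slightly beyond)}, arXiv:2505.09991.

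\bibitem[BZ]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977), 441--472.

\bibitem[HLL]{HLL} A. Hazeltine, B. Liu and C.-H. Lo, \emph{On the intersection of local Arthur packets for classical groups and applications}, arXiv:2201.10539.

\bibitem[Hu]{Hu} C. Huang, \emph{Non-zero condition on M{\oe}glin--Renard's parametrization for Arthur packets of $U(p,q)$}, arXiv:2409.09358.

\bibitem[M1]{M1} C. M{\oe}glin, \emph{Sur certains paquets d'Arthur et involution d'Aubert--Schneider--Stuhler g\'en\'eralis\'ee}, Represent. Theory 10 (2006), 86--129.

\bibitem[M2]{M2} C. M{\oe}glin, \emph{Paquets d'Arthur pour les groupes classiques; point de vue combinatoire}, arXiv:math/0610189.

\bibitem[M3]{M3} C. M{\oe}glin, \emph{Paquets d'Arthur discrets pour un groupe classique $p$-adique}, Contemp. Math. 489 (2009), 179--257.

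\bibitem[M4]{M4} C. M{\oe}glin, \emph{Holomorphie des op\'erateurs d'entrelacement normalis\'es \`a l'aide des param\`etres d'Arthur}, Canad. J. Math. 62 (2010), 1340--1386.

\bibitem[M5]{M5} C. M{\oe}glin, \emph{Multiplicit\'e 1 dans les paquets d'Arthur aux places $p$-adiques}, Clay Math. Proc. 13 (2011), 333--374.

\bibitem[MT]{MT} C. M{\oe}glin and M. Tadi\'c, \emph{Construction of discrete series for classical $p$-adic groups}, J. Amer. Math. Soc. 15 (2002), 715--786.

\bibitem[MW]{MW} C. M{\oe}glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989), 605--674.

\bibitem[T]{T} M. Tadi\'c, \emph{Irreducibility criterion for representations induced by essentially unitary ones (case of non-archimedean $GL(n,\mathcal A)$)}, Glas. Mat. Ser. III 49 (2014), 123--161.

\bibitem[X1]{X1} B. Xu, \emph{On the cuspidal support of discrete series for $p$-adic quasisplit $Sp(N)$ and $SO(N)$}, Manuscripta Math. 154 (2017), 441--502.

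\bibitem[X2]{X2} B. Xu, \emph{On M{\oe}glin's parametrization of Arthur packets for $p$-adic quasisplit $Sp(N)$ and $SO(N)$}, Canad. J. Math. 69 (2017), 890--960.

\bibitem[X3]{X3} B. Xu, \emph{A combinatorial solution to M{\oe}glin's parametrization of Arthur packets for $p$-adic quasisplit $Sp(N)$ and $O(N)$}, J. Inst. Math. Jussieu 20 (2021), 1091--1204; arXiv:1603.07716.

\end{thebibliography}

\end{document}
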